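\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\Law}{Law}

\title{\bf Sharp limits of spectral pre-training in Bayesian factor models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fast Bayesian factor models for 'omics data first compute a few principal components and only then bring in prior knowledge such as gene sets. We determine how much of the exact posterior survives this first step in the Gaussian factor model with spherical noise. For every prior, sample size $n$ and dimension $p$, the expected Kullback--Leibler error of a posterior computed from the leading $k$ components is at most an explicit function of the observed eigenvalues. When the components are consistent, this function is equivalent to $\Delta=\sum_{h\le k}p^2/(n\theta_h^2)$, where the $\theta_h$ are the factor strengths. For smooth priors, including gene-set priors, the expected squared Hellinger affinity to the exact posterior is then $e^{-\Delta/8}+o(1)$. No method does better, even if it keeps $o(n\wedge p)$ further components and an arbitrary message of $o\{p(n\wedge p)\}$ bits. Thus $k$ components recover the whole posterior when $\Delta\to0$. Otherwise, recovering it takes a number of bits proportional to the number of free entries of the sample covariance matrix.
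\end{abstract}

\section{Introduction}

A transcriptomic study may measure $p\approx10^4$ genes on a few dozen or a few hundred samples. Bayesian factor models are attractive for such data because a prior on the loadings can encode pathways, sparsity or networks, and the posterior then describes uncertainty about all genes jointly. Their drawback is the cost of Markov chain Monte Carlo in this dimension.

Spectral pre-training avoids that cost. The latent factors are estimated by principal component analysis (PCA), and the loadings are then inferred as though the factors had been observed. This idea was developed by \citet{fable} and extended to multi-study, multi-view and overfitted models by \citet{blast}, \citet{fama} and \citet{eigenbayes}. Our starting point is the BASIL method of \citet{basil}, which combines it with a prior built from annotated gene sets. The PCA step in BASIL does not use the gene sets, and the discarded components enter afterwards only through their eigenvalues. The motivation given is that the conditional posterior should be close to the exact one when $p$ is large.

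The available theory answers a different question. \citet{fable} and \citet{eigenbayes} prove that surrogate posteriors contract around the true covariance and that corrected intervals for its entries have valid coverage. These results use conjugate priors and strong factors. \citet{kimlee} prove contraction for exact posteriors under priors on the eigenstructure. To our knowledge, the distance between a pre-trained posterior and the exact posterior has not been determined. Nor is it known whether another prior, or a better summary than PCA, would change it.

We answer these questions for the model used by BASIL. Theorem~\ref{thm:certificate} bounds the error of a simple pre-trained posterior by a statistic computed from the sample eigenvalues. It holds in finite samples and makes no assumption on the prior or the signal strength. Theorem~\ref{thm:sharp} finds the best accuracy attainable from any small summary of the data, with its exact constant, and shows that PCA attains it. The resulting threshold lies well above those for detection and estimation. For one factor of strength $\theta$ and $p\gg n$, the scales are as follows; see \citet{bbp} and \citet{paul} for the phase transition behind the first two.
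\begin{center}
\begin{tabular}{ll}
\hline
The leading eigenvalue separates from the noise & $\theta\gg\sqrt{p/n}$\\
The leading eigenvector is consistent & $\theta\gg p/n$\\
The leading eigenvector preserves the posterior & $\theta\gg p/\sqrt n$\\
\hline
\end{tabular}
\end{center}

Our question is a high-dimensional instance of insufficiency in the sense of \citet{lecam}, and of the loss of information of maximum likelihood studied by \citet{efron}. \citet{hayashi} and \citet{bansal} study the size of approximately sufficient summaries, with sharp rates in fixed-dimensional regular models. \citet{nadakuditi} asks when the principal components are the most informative ones. \citet{zahm} and \citet{baptista} certify linear dimension reductions in Bayesian inverse problems under logarithmic Sobolev conditions, whereas our certificate needs no condition on the prior. Gaussian laws whose precisions are eigenvalue gaps are familiar from Laplace approximations for PCA \citep{anderson,minka}. We use an exact form of this representation, which controls the matrix Bingham laws that arise \citep{hoff} uniformly in their parameters.

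\section{Pre-trained posteriors for arbitrary priors}

\subsection{Setup}

The rows of $Y\in\R^{n\times p}$ are independent and satisfy $y_i=\Lambda\eta_i+\epsilon_i$, with independent $\eta_i\sim N_k(0,I_k)$ and $\epsilon_i\sim N_p(0,\sigma^2I_p)$. Hence
\[
y_i\sim N_p(0,\Sigma),\qquad \Sigma=\Lambda\Lambda^\top+\sigma^2I_p .
\]
Write $\beta=(\Lambda,\sigma^2)$ and $m=\min(n,p)$, and assume $1\le k<m$. The \emph{factor strengths} $\theta_1\ge\dots\ge\theta_k\ge0$ are the eigenvalues of $\Lambda^\top\Lambda/\sigma^2$. With $S=Y^\top Y$, the likelihood is
\[
L(\beta;S)=\det(\Sigma)^{-n/2}\exp\{-\tr(\Sigma^{-1}S)/2\}.
\]
Let $S=VDV^\top$, where $D=\diag(d)$, $d_1\ge\dots\ge d_p$, and $V=(v_1,\dots,v_p)$ is orthogonal. The signs of the $v_j$, and the basis of the null space of $S$, are drawn uniformly at random. Split $V=(V_1,V_2)$ and $D=\diag(D_1,D_2)$ after the first $k$ columns. Almost surely $d_k>d_{k+1}>0$.

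\subsection{Prior distributions}

A prior $\pi$ is any probability distribution for $\beta$. The exact posterior is $\pi_Y(d\beta)\propto L(\beta;S)\,\pi(d\beta)$. Unless a parameter value is specified, expectations refer to the joint law of $\beta\sim\pi$ and $Y$.

Our main example is the gene-set prior of \citet{basil}. Let $C$ be the matrix of gene-set memberships, $q$ its rank and $P_C$ the projection onto its column space. Given $\sigma^2$, the columns of $\Lambda$ are independent with law
\begin{equation}\label{eq:geneset}
N_p(0,\sigma^2\Omega),\qquad \Omega=\tau_\Gamma^2P_C+\tau_\Psi^2(I_p-P_C).
\end{equation}
The two terms describe variation along known pathways and variation outside them. We allow any prior on $\sigma^2$.

\subsection{Posterior computation}

Let $\bar d=(p-k)^{-1}\sum_{j>k}d_j$, and put
\[
\hat S=V_1D_1V_1^\top+\bar d\,(I_p-V_1V_1^\top),\qquad R=S-\hat S .
\]
The matrix $\hat S/n$ is the probabilistic PCA estimate of \citet{tipping}. We define the \emph{pre-trained posterior} by
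\begin{equation}\label{eq:pretrained}
\hat\pi_Y(d\beta)\propto L(\beta;\hat S)\,\pi(d\beta).
\end{equation}
It is proper because $L(\cdot\,;\hat S)$ is bounded. It requires only the leading $k$ eigenpairs and $\tr S$, after which one likelihood evaluation costs $O(pk^2)$ operations.

BASIL uses the same summary but conditions on a point estimate of the factors. In \eqref{eq:pretrained} the factors are integrated out. Our guarantees are for \eqref{eq:pretrained}, and our impossibility results apply to both methods.

The accuracy of \eqref{eq:pretrained} is governed by the statistic
\begin{equation}\label{eq:E}
\cE=\sum_{h\le k}\sum_{j>k}\frac{d_j-\bar d}{d_h-d_j}
=\sum_{h\le k}\sum_{j>k}\frac{(d_j-\bar d)^2}{(d_h-d_j)(d_h-\bar d)} .
\end{equation}
The two expressions agree because $\sum_{j>k}(d_j-\bar d)=0$. When $p>n$, the zero eigenvalues are included in the sums.

\subsection{Theoretical support}

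We write $\|A\|$ and $\|A\|_F$ for the spectral and Frobenius norms, $\KL$ for the Kullback--Leibler divergence and $\TV$ for total variation. The Hellinger affinity is $\aff(P,Q)=\int\sqrt{dP\,dQ}$, and the \emph{fidelity} is $F=\aff^2$. Recall that
\begin{equation}\label{eq:TVF}
1-\sqrt F\le\TV\le\sqrt{1-F}.
\end{equation}

\begin{theorem}\label{thm:certificate}
Let $1\le k<\min(n,p)$.
\begin{enumerate}
\item[(a)] For every prior $\pi$, almost surely,
\[
\E\big[\KL(\pi_Y\,\|\,\hat\pi_Y)\mid d\big]\le\cE .
\]
\item[(b)] Let $S^*=V_1D_1V_1^\top+V_2QD_2Q^\top V_2^\top$, where $Q$ is an independent Haar orthogonal matrix. For every fixed $\beta$, almost surely,
\[
\KL\big\{\Law_\beta(S\mid d)\,\|\,\Law_\beta(S^*\mid d)\big\}\le\cE .
\]
\end{enumerate}
\end{theorem}

Part (a) conditions on the observed spectrum, so $\cE$ can be reported with the analysis. One number covers sparse, nonnegative, discrete and hierarchical priors at once. If the factors are subsequently drawn from their exact conditional law given $(\beta,Y)$, the same bound holds for the joint posterior of parameters and factors. Part (b) is the frequentist counterpart. The matrix $S^*$ can be generated from $(d,V_1)$ alone, and when $\cE$ is small it can replace $S$ in any procedure, whatever the true parameter.

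To find the exact limit, we consider a sequence of problems in which $p$, $k$ and $\pi$ depend on $n$.

\begin{assumption}\label{a:dim}
We have $m\to\infty$ and $k=o(m)$.
\end{assumption}
The ratio $p/n$ is unrestricted.

\begin{assumption}\label{a:signal}
Under the prior, $p(1+\theta_k)/(n\theta_k^2)\to0$ in probability.
\end{assumption}
This condition makes the leading sample eigenspace consistent. It allows factors much weaker than the usual $\theta_k\asymp p$, and it does not restrict $\theta_1/\theta_k$.

\begin{assumption}\label{a:smooth}
Given $\sigma^2$ and $\Lambda^\top\Lambda$, the prior law of $\Lambda/\sigma$ has a density proportional to $e^{-u}$ with respect to the uniform law on the orbit $\{O\Lambda/\sigma:O^\top O=I_p\}$. Here $u$ is twice continuously differentiable on $\R^{p\times k}$. If $u_1$ and $u_2$ denote the suprema over this orbit of $\|\nabla u\|_F$ and $\|\nabla^2u\|$, then
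\[
\frac{\sqrt k\,(1+\theta_1)\,(u_2+u_1\theta_k^{-1/2})}{n\theta_k}\to0\quad\text{in probability.}
\]
\end{assumption}
Assumption~\ref{a:smooth} is used only for the impossibility result. It says that the prior is flatter than the likelihood. Some such condition is necessary, since a point-mass prior can be recovered without any data. Every prior that is invariant under $\Lambda\mapsto O\Lambda$ satisfies it with $u=0$, and Section~\ref{sec:geneset} verifies it for \eqref{eq:geneset}.

We compare $\hat\pi_Y$ with a large class of competitors. A \emph{compressed approximation} is any probability distribution $\tilde\pi$ for $\beta$ that is a measurable function of
\[
\cT=(d,\,v_1,\dots,v_r,\,J),\qquad k\le r=o(m),
\]
where $J$ is a possibly randomized function of $Y$ with mutual information $I(Y;J)=o(pm)$. For instance, $J$ may be any message of $o(pm)$ bits. Both $J$ and $\tilde\pi$ may be tailored to the prior and may take unlimited computing time. For comparison, $S$ has of order $pm$ free real entries. Define
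\begin{equation}\label{eq:Delta}
\Delta=\sum_{h=1}^k\frac{p^2}{n\theta_h^2}.
\end{equation}

\begin{theorem}\label{thm:sharp}
Suppose that Assumptions~\ref{a:dim} and~\ref{a:signal} hold.
\begin{enumerate}
\item[(a)] We have $\cE/\Delta\to1$ in probability, and
\[
\E F(\pi_Y,\hat\pi_Y)\ge\E e^{-\Delta/8}-o(1).
\]
\item[(b)] If Assumption~\ref{a:smooth} also holds, every compressed approximation satisfies
\[
\E F(\pi_Y,\tilde\pi)\le\E e^{-\Delta/8}+o(1).
\]
The same bound holds for approximations of the posterior of $\Sigma$ alone.
\end{enumerate}
\end{theorem}

Since $\hat\pi_Y$ is itself a compressed approximation, the two parts identify the optimum for each smooth prior separately. The last sentence shows that the obstruction is not caused by the rotational ambiguity of the loadings. Combining Theorem~\ref{thm:sharp} with \eqref{eq:TVF} gives a dichotomy.

\begin{corollary}\label{cor:TV}
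Under Assumptions~\ref{a:dim}--\ref{a:smooth}, some compressed approximation satisfies $\E\TV(\pi_Y,\tilde\pi)\to0$ if and only if $\Delta\to0$ in probability. In that case $\hat\pi_Y$ does so. If $\Delta\to\infty$ in probability, every compressed approximation satisfies $\E\TV(\pi_Y,\tilde\pi)\to1$.
\end{corollary}

The proofs, given in the Supplementary Material, explain why a few additional components do not help. The residual matrix $R$ carries information about the \emph{error} of the leading eigenvectors. This information is spread evenly over the order $pm$ degrees of freedom of $R$, so a small summary captures a vanishing share of it.

\section{Application to gene-set priors}\label{sec:geneset}

For the prior \eqref{eq:geneset}, put
\[
t=q\tau_\Gamma^2+(p-q)\tau_\Psi^2,\qquad \tau_+=\max(\tau_\Gamma,\tau_\Psi),\qquad \tau_-=\min(\tau_\Gamma,\tau_\Psi).
\]

\begin{corollary}\label{cor:geneset}
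Suppose that Assumption~\ref{a:dim} holds, $k\tau_+^2=o(t)$ and $k(1+t)=o(nt\tau_-^2)$. For any gene-set matrix and any prior on $\sigma^2$,
\[
\E F(\pi_Y,\hat\pi_Y)=\exp\Big(-\frac{kp^2}{8nt^2}\Big)+o(1).
\]
No compressed approximation exceeds this value by more than $o(1)$.
\end{corollary}

When $\tau_\Gamma\asymp\tau_\Psi$, the two conditions hold throughout the range in which $kp^2/(nt^2)$ is bounded. The BASIL posterior depends on the data only through $(d,V_1)$, including its selected hyperparameters and its variance inflation. It is therefore subject to the upper bound, however these quantities are tuned.

Let $\bar\tau^2=t/p$ be the average signal-to-noise ratio per gene and factor. Then
\[
\frac{kp^2}{nt^2}=\frac{k}{n\bar\tau^4},
\]
and $p$ has cancelled. For the joint posterior, adding genes of the same quality neither helps nor hurts. What matters is the number of samples per factor. The whole-blood analysis of \citet{basil} has $n=36$, $p=5892$, $q=606$, $k=8$, $\tau_\Gamma^2=0.82$ and $\tau_\Psi^2=0.29$, which give $k/(n\bar\tau^4)\approx1.9$. That sample is too small for the limit to be taken literally, but it suggests that the intermediate regime is relevant in practice. The statistic $\cE$ provides the finite-sample check.

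Gene sets can move the threshold when they account for all the signal. If $\tau_\Psi=0$, the data outside the column space of $C$ inform only $\sigma^2$ and can be absorbed into its prior. Both theorems then apply to the projected data in dimension $q$, so projecting before PCA replaces $p^2$ by $q^2$ in \eqref{eq:Delta}.

Finally, under \eqref{eq:geneset} the pre-trained posterior has a small effective dimension. The likelihood $L(\beta;\hat S)$ depends on $\Lambda$ only through $\Lambda^\top\Lambda$ and $V_1^\top\Lambda$. Decompose $\Lambda$ into its projections onto the column spaces of $P_CV_1$ and $(I_p-P_C)V_1$, and two remainders, one in the column space of $C$ and one orthogonal to it. The likelihood involves the remainders only through their $k\times k$ Gram matrices. Given these matrices, the remainders stay independent and uniformly oriented under $\hat\pi_Y$. Sampling from $\hat\pi_Y$ thus reduces to sampling at most $3k^2+k+1$ variables and drawing two uniform orthonormal frames.

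\section{Discussion}

The accuracy of spectral pre-training is determined by a single quantity, $\Delta$, which the sample eigenvalues estimate. When it is small, one PCA serves every prior. When it is large, improving the summary does not recover the posterior under a smooth prior, and the residual matrix has to be used. Large values need not come from weak factors. If the factors explain a fraction $f$ of the total variance, Jensen's inequality gives $\Delta\ge k^3(1-f)^2/(nf^2)$.

The results concern the joint posterior. They do not conflict with valid coverage for individual covariance entries, which is a weaker requirement. Apart from Theorem~\ref{thm:certificate}(b), they average over the prior predictive distribution. We have not carried out numerical experiments.

Several questions remain open. Our proofs use the rotational symmetry of the noise and do not cover unknown gene-specific variances. Theorem~\ref{thm:certificate} holds for fixed $n$ and for inconsistent PCA, but we have not proved a matching converse there. The certificate is also informative only when there is a spectral gap after the $k$th eigenvalue, so overfitted models call for a refinement. Lastly, we have not analyzed a sampler for the low-dimensional distribution in Section~\ref{sec:geneset}.

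\newpage
\section*{Supplementary Material}
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S.\arabic{section}}
\renewcommand{\theequation}{S.\arabic{equation}}

\section{Proofs of theoretical results}

By the Woodbury identity,
\[
B:=\sigma^{-2}I_p-\Sigma^{-1}=\Xi\Xi^\top,\qquad \Xi=\sigma^{-2}\Lambda(I_k+\Lambda^\top\Lambda/\sigma^2)^{-1/2}.
\]
The smallest eigenvalue of $G=\Xi^\top\Xi$ is $g=\theta_k/\{\sigma^2(1+\theta_k)\}$. Put $\delta=d_k-d_{k+1}$. Since $\tr R=0$, the log-likelihood ratio is
\[
\ell:=\log\frac{L(\beta;S)}{L(\beta;\hat S)}=\frac12\tr(BR)=\frac12\sum_{j>k}(d_j-\bar d)\,v_j^\top Bv_j .
\]
When $\Sigma=I_p$, the matrix $V$ is Haar distributed and independent of $d$. For general $\beta$ it follows that
\begin{equation}\label{eq:bingham}
\Law(V\mid\beta,d)\propto\exp\{\tr(BVDV^\top)/2\}\times\text{Haar measure}.
\end{equation}

Suppose $g>0$. Take the polar decomposition $V_1^\top\Xi=MH$, with $M\succ0$ and $H$ orthogonal; this is unique almost surely. Set $G_H=HGH^\top$ and $Z=V_2^\top\Xi H^\top$, with rows $z_{k+1},\dots,z_p$. Then
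\begin{equation}\label{eq:coords}
\Xi=\{V_1(G_H-Z^\top Z)^{1/2}+V_2Z\}H,\qquad ZZ^\top=V_2^\top BV_2 .
\end{equation}

\subsection*{Proofs of the main results}

We begin with the representation on which both theorems rest.

\begin{proposition}\label{p:rep}
Let $D_2'$ be a symmetric matrix. Suppose that $X=V^\top\Xi$ has density proportional to $\exp[\tr\{X^\top\diag(D_1,D_2')X\}/2]$ with respect to the uniform law on $\{X:X^\top X=G\}$, where $G\succ0$. Given $H$, the matrix $Z$ then has Lebesgue density proportional to
\[
\exp\Big\{-\frac12\tr(ZD_1Z^\top)+\frac12\tr(Z^\top D_2'Z)\Big\}\det(G_H-Z^\top Z)^{-1/2}\,1\{Z^\top Z\prec G_H\}.
\]
By \eqref{eq:bingham}, this applies with $D_2'=D_2$ conditionally on $(\beta,d)$.
\end{proposition}

\begin{proof}
For $a+b\le p$, an $a\times b$ block $A$ of a $p\times p$ Haar orthogonal matrix has density proportional to $\det(I_b-A^\top A)^{(p-a-b-1)/2}$ on $\{A^\top A\prec I_b\}$ \citep[Chapter 7]{eaton}. Take $a=p-k$ and $b=k$. Under the uniform law, the lower block $X_2$ of $X$ therefore has density proportional to $\det(G-X_2^\top X_2)^{-1/2}$.

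Multiplying the upper block on the left by an orthogonal $O$ preserves the uniform law, fixes $X_2$ and replaces $H$ by $OH$. So $H$ is independent of $X_2$ under that law. Finally, $Z=X_2H^\top$ and
\[
\tr\{X^\top\diag(D_1,D_2')X\}=\tr\{D_1(G_H-Z^\top Z)\}+\tr(Z^\top D_2'Z).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:certificate}]
We prove that, for every $\beta$,
\begin{equation}\label{eq:two}
\E[e^{-\ell}\mid\beta,d]\le1,\qquad \E[\ell\mid\beta,d]\le\cE .
\end{equation}

\emph{First inequality.} Given $(\beta,d,V_1)$, the frame $V_2$ has density $e^\ell/N$ with respect to the uniform law on orthonormal bases of $V_1^\perp$. Under that uniform law $\ell$ has mean zero. Jensen's inequality gives $N\ge1$, so $\E[e^{-\ell}\mid\beta,d,V_1]=1/N\le1$.

\emph{Second inequality.} Condition on $(\beta,d)$. By continuity of \eqref{eq:bingham} in $B$, we may assume $g>0$. Put $b_{ij}=v_i^\top Bv_j$ and $a_j=\E b_{jj}$.

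Fix distinct $i,j>k$ and rotate $(v_i,v_j)$ in their plane. At angle zero, the derivative of $b_{ij}$ is $b_{jj}-b_{ii}$, and that of the exponent in \eqref{eq:bingham} is $(d_i-d_j)b_{ij}$. Invariance of Haar measure gives
\begin{equation}\label{eq:ward}
a_i-a_j=(d_i-d_j)\,\E b_{ij}^2 .
\end{equation}

By \eqref{eq:coords}, $b_{ij}=z_i^\top z_j$. Let $A_j=D_1-d_jI_k\succ0$ and $G_j=G_H-\sum_{i\ne j}z_iz_i^\top$. By Proposition~\ref{p:rep}, the density of $z_j$ given $H$ and the other rows is proportional to
\[
\exp(-z^\top A_jz/2)\,(1-z^\top G_j^{-1}z)^{-1/2}\,1\{z^\top G_j^{-1}z<1\}.
\]
Proposition~\ref{p:moment} bounds the conditional mean of $z_jz_j^\top$ by $\kappa A_j^{-1}$, where $\kappa=7/5$. Applying this first to $z_j$ and then to $z_i$ yields
\[
\E b_{ij}^2\le\kappa\,\E[z_i^\top A_j^{-1}z_i]\le\kappa^2\sum_{h\le k}\frac1{(d_h-d_i)(d_h-d_j)} .
\]
For any numbers $(c_j)_{j>k}$, we have $\sum_{j>k}(d_j-\bar d)c_j=(p-k)^{-1}\sum_{k<i<j}(d_i-d_j)(c_i-c_j)$. Using this identity twice, together with \eqref{eq:ward},
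\begin{align*}
2\,\E\ell&=\frac1{p-k}\sum_{k<i<j}(d_i-d_j)^2\,\E b_{ij}^2\\
&\le\frac{\kappa^2}{p-k}\sum_{h\le k}\sum_{k<i<j}(d_i-d_j)\Big(\frac1{d_h-d_i}-\frac1{d_h-d_j}\Big)=\kappa^2\cE .
\end{align*}
Since $\kappa^2<2$, this proves \eqref{eq:two}.

\emph{Conclusion.} By \eqref{eq:two}, $\ell$ is integrable given $d$ under any prior. Moreover $d\hat\pi_Y/d\pi_Y=e^{-\ell}/\E[e^{-\ell}\mid Y]$, so
\[
\KL(\pi_Y\,\|\,\hat\pi_Y)=\E[\ell\mid Y]+\log\E[e^{-\ell}\mid Y].
\]
Take expectations given $d$. Jensen's inequality and \eqref{eq:two} prove (a). For (b), the likelihood ratio of the law of $S$ to that of $S^*$, given $d$, is $e^\ell/N\le e^\ell$.
\end{proof}

We now prepare the proof of Theorem~\ref{thm:sharp}. Put
\[
x_{hj}=\frac{d_j-\bar d}{d_h-\bar d}\quad(h\le k<j),\qquad
\hat\Delta=\sum_{h,j}x_{hj}^2=\sum_{h\le k}\frac{\|R\|_F^2}{(d_h-\bar d)^2}.
\]
Proposition~\ref{p:spectrum} and Assumption~\ref{a:signal} give
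\begin{equation}\label{eq:basic}
\max_{h,j}|x_{hj}|\le\frac{\|R\|}{\delta}\to0,\qquad \frac{p}{\delta g}\to0,\qquad\frac{\hat\Delta}{\Delta}\to1,\qquad\frac{\|Z\|^2}{g}\to0,
\end{equation}
all in probability. The event $g=0$ has vanishing probability and is ignored below.

Let $\cK=\{Z:\|Z\|^2\le g/2\}$ and $\phi_0(Z)=-\frac12\log\det(G_H-Z^\top Z)$. The set $\cK$ is convex. The function $\phi_0$ is convex on it, because $Z\mapsto G_H-Z^\top Z$ is matrix concave and $\log\det$ is concave and increasing. On $\cK$,
\begin{equation}\label{eq:grad}
\|\nabla\phi_0\|_F=\|Z(G_H-Z^\top Z)^{-1}\|_F\le\sqrt{2k/g}.
\end{equation}
A convex function on $\cK$ whose gradient is bounded by $b$ extends to a convex $b$-Lipschitz function on the whole space: take the supremum of its tangent affine functions.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
By \eqref{eq:E}, $\cE=\sum x_{hj}^2/(1-x_{hj})$. Hence \eqref{eq:basic} gives $\cE/\Delta\to1$.

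Let $P$ be the law of $Z$ given $(\beta,d,H)$. Let $\gamma$ be the Gaussian law with independent entries $z_{jh}\sim N\{0,(d_h-d_j)^{-1}\}$. Extend $\phi_0$ as above to a function $\phi$, and put $\mu\propto e^\phi\gamma$. By Proposition~\ref{p:rep}, $P$ and $\mu$ have the same conditional law on $\cK$. Proposition~\ref{p:lip}, \eqref{eq:grad} and Markov's inequality give
\[
\KL(\mu\,\|\,\gamma)\le\frac{k}{\delta g},\qquad \mu(\cK^c)\le\sqrt{\frac{8p}{\delta g}}+\frac{2\sqrt k}{\delta g}.
\]
Both bounds vanish in probability by \eqref{eq:basic}, and so does $P(\cK^c)$. By Pinsker's inequality, $\TV(P,\gamma)\to0$ in probability.

In these coordinates $\ell=\frac12\sum_{j>k}(d_j-\bar d)\|z_j\|^2$. The law $\hat\gamma\propto e^{-\ell}\gamma$ has identically distributed Gaussian rows, so $\E_{\hat\gamma}[\ell\mid Z^\top Z]=0$. Therefore
\[
\E_\gamma[e^{-\ell}\mid Z^\top Z]=1/\E_{\hat\gamma}[e^{\ell}\mid Z^\top Z]\le1 .
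\]
By the Cauchy--Schwarz inequality, the same bound holds with $e^{-\ell/2}$ on the left. Since $dP/d\gamma$ is a function of $Z^\top Z$, we obtain $|\E_Pe^{-s\ell}-\E_\gamma e^{-s\ell}|\le\TV(P,\gamma)$ for $s\in\{1/2,1\}$. Averaging over $(\beta,H)$,
\[
\E[e^{-s\ell}\mid d]=\alpha_s+o_P(1),\qquad
\alpha_s:=\E_\gamma e^{-s\ell}=\prod_{h,j}\Big\{\frac{1-x_{hj}}{1-(1-s)x_{hj}}\Big\}^{1/2}.
\]
Since $\sum_jx_{hj}=0$, a Taylor expansion gives
\[
\log\alpha_1=-\{1+o_P(1)\}\hat\Delta/4,\qquad \log\alpha_{1/2}=-\{1+o_P(1)\}\,3\hat\Delta/16 .
\]

Now $F(\pi_Y,\hat\pi_Y)=\E[e^{-\ell/2}\mid Y]^2/\E[e^{-\ell}\mid Y]$. The Cauchy--Schwarz inequality yields
\[
\E[F(\pi_Y,\hat\pi_Y)\mid d]\ge\frac{\E[e^{-\ell/2}\mid d]^2}{\E[e^{-\ell}\mid d]}.
\]
For a fixed constant $K$, the right side equals $e^{-\hat\Delta/8}+o_P(1)$ on the event $\hat\Delta\le K$. Consequently $\E F\ge\E e^{-\hat\Delta/8}-e^{-K/8}-o(1)$. Let $K\to\infty$ and use $\hat\Delta/\Delta\to1$.
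\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
Let $(Y',V')$ be a conditionally independent copy of $(Y,V)$ given $\cT$, with matrices $S'$ and $R'$ defined accordingly. The two data sets share $d$ and $v_1,\dots,v_r$. Fix $\varepsilon\in(0,1/2)$.

\emph{Step 1: reduction to two data sets.} Condition on $\cT$. Regard the square roots $f_Y$ and $\tilde f$ of the densities of $\pi_Y$ and $\tilde\pi$ as unit vectors in $L^2(\pi+\tilde\pi)$. The operator norm of $\E[f_Y\otimes f_Y\mid\cT]$ is at most its Hilbert--Schmidt norm. Hence
\begin{equation}\label{eq:HS}
\E[F(\pi_Y,\tilde\pi)\mid\cT]=\E[\langle f_Y,\tilde f\rangle^2\mid\cT]\le\E[F(\pi_Y,\pi_{Y'})\mid\cT]^{1/2}.
\end{equation}
The densities of $\pi_Y$ and $\pi_{Y'}$ with respect to $\pi$ depend only on $\Sigma$. Passing to posteriors of $\Sigma$ therefore leaves the right side unchanged, and the rest of the proof covers both assertions.

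\emph{Step 2: the residuals are nearly orthogonal.} We show that
\begin{equation}\label{eq:orth}
\Pr\{\tr(RR')>\varepsilon\|R\|_F^2\}\to0 .
\end{equation}
Let $T=(d,v_1,\dots,v_r)$, and let $\nu_T$ be the uniform law on orthogonal matrices whose first $r$ columns are $v_1,\dots,v_r$. Fix $V$, and suppose for the moment that $V'\sim\nu_T$. With $A=\diag(d_j-\bar d:j>r)$ and a Haar orthogonal matrix $Q$ of size $p-r$,
\[
\tr(RR')=\sum_{k<j\le r}(d_j-\bar d)^2+\tr(AQAQ^\top).
\]
The last term has mean $(\tr A)^2/(p-r)$, and $|\tr A|\le r\|R\|$. For $r\le p/2$, the mean of $\tr(RR')$ is thus at most $2r\|R\|^2$. This is $o_P(\|R\|_F^2)$, since $m\|R\|^2/\|R\|_F^2=O_P(1)$ by Proposition~\ref{p:spectrum}.

As a function of $Q$, the last term is $2\|R\|\|R\|_F$-Lipschitz in Frobenius norm. It is unchanged when a column of $Q$ changes sign, so we may take $Q\in SO(p-r)$. A $b$-Lipschitz function on $SO(a)$ exceeds its Haar mean by $s$ with probability at most $\exp\{-(a-2)s^2/(24b^2)\}$ \citep[Theorem 5.17]{meckes}. On an event determined by $d$ whose probability tends to one, it follows that
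\begin{equation}\label{eq:haar}
\nu_T\{V':\tr(RR')>\varepsilon\|R\|_F^2\}\le\exp\big(-c\varepsilon^2p\|R\|_F^2/\|R\|^2\big),
\end{equation}
for an absolute constant $c>0$.

The actual law of $V'$ given $(\cT,V)$ is $\Law(V\mid\cT)$. By the chain rule, $\E[\KL\{\Law(V\mid\cT)\,\|\,\nu_T\}\mid d]$ is the sum of two nonnegative terms.
\begin{itemize}
\item The first has expectation $I(V;J\mid T)\le I(Y;J)=o(pm)$.
\item The second is $\E[\KL\{\Law(V\mid T)\,\|\,\nu_T\}\mid d]$. By the chain rule and convexity, it can only increase if we take $r=k$ and condition on $\beta$. It is therefore at most $\E[\ell-\log N\mid d]\le\cE$.
\end{itemize}
By part (a) and Assumption~\ref{a:signal}, $\cE=O_P(\Delta)=o_P(kp)$. Thus the expected divergence given $d$ is $o_P(pm)$. For any two laws $\nu,\nu_0$ and any event $E$,
\[
\nu(E)\le\frac{\KL(\nu\,\|\,\nu_0)+\log2}{\log\{1/\nu_0(E)\}}.
\]
Combining this inequality with \eqref{eq:haar} and $m\|R\|^2/\|R\|_F^2=O_P(1)$ proves \eqref{eq:orth}.

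\emph{Step 3: the two posteriors are far apart.} Use the coordinates \eqref{eq:coords} determined by $V$ for both posteriors. Then $\beta$ corresponds to $(\zeta,Z)$, where $\zeta=(\sigma^2,\Lambda^\top\Lambda,H)$. Put
\[
\lambda=3\sigma^2(1+\theta_1)(u_2+u_1\theta_k^{-1/2}).
\]
By \eqref{eq:basic}, Proposition~\ref{p:spectrum} and Assumption~\ref{a:smooth}, there is a deterministic sequence $\varepsilon_n\to0$ such that, with probability tending to one,
\begin{equation}\label{eq:good}
p\le\varepsilon_n\delta g,\qquad\sqrt k\,\lambda\le\varepsilon_n\delta,\qquad\|R\|\le\varepsilon_n\delta .
\end{equation}
These conditions involve only $d$ and $\zeta$. Let $\cG$ be the set of parameters for which \eqref{eq:good} holds and $Z\in\cK$. Then $\E\,\pi_Y(\cG^c)=\Pr(\beta\notin\cG)\to0$. Let $P_\zeta$ and $P'_\zeta$ be the laws of $Z$ under $\pi_Y$ and $\pi_{Y'}$, conditioned on $\zeta$ and on $Z\in\cK$. The Cauchy--Schwarz inequality gives
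\begin{equation}\label{eq:split}
\aff(\pi_Y,\pi_{Y'})\le\pi_Y(\cG^c)^{1/2}+\sup_\zeta\aff(P_\zeta,P'_\zeta),
\end{equation}
where the supremum is over those $\zeta$ that satisfy \eqref{eq:good}.

Fix such a $\zeta$, and rescale so that $\sigma=1$. Then $\Lambda(Z)=\Xi(Z)(I_k+\Lambda^\top\Lambda)^{1/2}$, where the second factor is fixed and has norm $\sqrt{1+\theta_1}$. Put $w(Z)=u\{\Lambda(Z)\}$. On $\cK$, the matrix $M=(G_H-Z^\top Z)^{1/2}$ satisfies $M\succeq\sqrt{g/2}\,I_k$. Differentiating $M^2$ in a direction $E$ with $\|E\|_F=1$ gives
\[
M\dot M+\dot MM=-Z^\top E-E^\top Z,\qquad M\ddot M+\ddot MM=-2E^\top E-2\dot M^2 .
\]
Hence $\|\dot M\|_F\le1$ and $\|\ddot M\|_F\le\sqrt{8/g}$. By \eqref{eq:coords}, $\|\dot\Xi\|_F\le\sqrt2$ and $\|\ddot\Xi\|_F\le\sqrt{8/g}$. Since $1/g\le(1+\theta_1)/\theta_k$, the chain rule yields $|\dot w|\le\lambda\sqrt g$ and $|\ddot w|\le\lambda$.

It follows that $\phi=\phi_0-w+\lambda\|Z\|_F^2/2$ is convex on $\cK$. Its gradient there is bounded by
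\[
b=\sqrt{2k/g}+\lambda\sqrt g+\lambda\sqrt{kg/2}\le4\varepsilon_n\delta\sqrt g .
\]
Extend $\phi$ to a convex $b$-Lipschitz function on the whole space. Let $z^{(h)}$ be the columns of $Z$, and define
\[
\mu\propto\exp\Big\{-\frac12\sum_{h\le k}z^{(h)\top}\big[(d_h+\lambda)I-D_2\big]z^{(h)}+\phi(Z)\Big\}.
\]
Define $\mu'$ with the same $\phi$ and with $D_2'=V_2^\top S'V_2$ in place of $D_2$. By Proposition~\ref{p:rep} and Assumption~\ref{a:smooth}, $P_\zeta$ and $P'_\zeta$ are $\mu$ and $\mu'$ conditioned on $\cK$. Both Gaussian parts have precision at least $\delta I$. Proposition~\ref{p:lip} and \eqref{eq:good} thus show that $\mu(\cK^c)$ and $\mu'(\cK^c)$ are $O(\sqrt{\varepsilon_n})$. Therefore
\[
\aff(P_\zeta,P'_\zeta)\le\{1+O(\sqrt{\varepsilon_n})\}\aff(\mu,\mu').
\]

The $h$th block of either precision matrix has norm at most $(1+2\varepsilon_n)(d_h-\bar d)$. Also $\|D_2-D_2'\|_F=\|R-R'\|_F$. Proposition~\ref{p:aff} now gives
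\[
\aff(\mu,\mu')\le\exp\Big\{-\frac{\|R-R'\|_F^2}{16(1+2\varepsilon_n)^2}\sum_{h\le k}\frac1{(d_h-\bar d)^2}\Big\}.
\]
This bound is scale-free and does not depend on $\zeta$.

\emph{Step 4: conclusion.} By \eqref{eq:orth}, $\|R-R'\|_F^2\ge2(1-\varepsilon)\|R\|_F^2$ with probability tending to one. Step 3 and \eqref{eq:split} then imply
\[
F(\pi_Y,\pi_{Y'})\le\exp\{-(1-2\varepsilon)\hat\Delta/4\}+o_P(1).
\]
Fidelities are bounded and $\hat\Delta$ is a function of $\cT$. So \eqref{eq:HS} gives
\[
\E F(\pi_Y,\tilde\pi)\le\E\exp\{-(1-2\varepsilon)\hat\Delta/8\}+o(1).
\]
Use $\hat\Delta/\Delta\to1$ and let $\varepsilon\to0$, noting that $\sup_{x\ge0}|e^{-(1-2\varepsilon)x}-e^{-x}|\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:geneset}]
We can write $\Lambda^\top\Lambda/\sigma^2=\tau_\Gamma^2W_1^\top W_1+\tau_\Psi^2W_2^\top W_2$, where $W_1$ and $W_2$ are standard Gaussian matrices of sizes $q\times k$ and $(p-q)\times k$. By \eqref{eq:wishart} below,
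\[
\max_h|\theta_h-t|=O_P\big(k\tau_+^2+\sqrt{kt\tau_+^2}\big)=o_P(t).
\]
Hence $\Delta=\{1+o_P(1)\}kp^2/(nt^2)$. Assumption~\ref{a:signal} follows from $t\ge p\tau_-^2$ and $k(1+t)=o(nt\tau_-^2)$.

Take $u(A)=\tr(A^\top\Omega^{-1}A)/2$. Then $u_2\le\tau_-^{-2}$ and $u_1\le\tau_-^{-2}\sqrt{k\theta_1}$. The ratio in Assumption~\ref{a:smooth} is therefore $O_P\{k(1+t)/(nt\tau_-^2)\}=o_P(1)$. Apply Theorem~\ref{thm:sharp}.
\end{proof}

\subsection*{Auxiliary results}

\begin{proposition}\label{p:moment}
Let $A,G\succ0$. Suppose that $z\in\R^k$ has density proportional to $\exp(-z^\top Az/2)(1-z^\top G^{-1}z)^{-1/2}$ on $\{z^\top G^{-1}z<1\}$. Then $\E zz^\top\preceq\frac75A^{-1}$.
\end{proposition}

\begin{proof}
After a linear change of variables, $G=I_k$ and $A=\diag(a_1,\dots,a_k)$. Off-diagonal second moments vanish by symmetry. Conditioning on the other coordinates and rescaling reduces the claim to $a\,\E s^2\le7/5$, where $s$ has density proportional to $e^{-as^2/2}(1-s^2)^{-1/2}$ on $(-1,1)$.

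Substitute $s=\sin(\psi/2)$ and put $x=a/4$. Then $a\,\E s^2=2x\{1-I_1(x)/I_0(x)\}$, where $I_0$ and $I_1$ are modified Bessel functions. By \citet{amos},
\[
\frac{I_1(x)}{I_0(x)}\ge\frac{x}{1/2+\sqrt{x^2+9/4}} .
\]
It thus suffices to show that $(x-0.7)(1/2+\sqrt{x^2+9/4})\le x^2$. This is clear for $x\le0.7$. For $x>0.7$, isolating the root and squaring turns it into
\[
0.4x^3-1.79x^2+2.8x-0.98\ge0 .
\]
The cubic is positive at $0.7$. It is increasing, since its derivative has discriminant $3.58^2-13.44<0$.
\end{proof}

\begin{proposition}\label{p:spectrum}
Let $\omega=p+\sqrt{np}$. Under Assumptions~\ref{a:dim} and~\ref{a:signal}, we have $\omega=o_P(n\theta_k)$ and
\begin{gather*}
\max_{h\le k}\Big|\frac{d_h-\bar d}{\sigma^2n\theta_h}-1\Big|=o_P(1),\qquad \frac{\|R\|}{\sigma^2}=O_P(\omega),\\
\frac{\|R\|_F^2}{\sigma^4np^2}=1+o_P(1),\qquad \|V_2^\top BV_2\|=o_P(g).
\end{gather*}
In particular, $\delta=\sigma^2n\theta_k\{1+o_P(1)\}$ and $m\|R\|^2/\|R\|_F^2=O_P(1)$.
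\end{proposition}

\begin{proof}
The first claim is a restatement of Assumption~\ref{a:signal}. Note also that $np^2\asymp m\omega^2$. For an $a\times b$ standard Gaussian matrix $W$, we use the bounds
\begin{equation}\label{eq:wishart}
\|W^\top W-aI_b\|=O_P(b+\sqrt{ab}),\qquad\E\|W\|\le\sqrt a+\sqrt b,\qquad\E\|W\|^2=O(a+b);
\end{equation}
see \citet[Sections 4.6 and 7.3]{vershynin}.

Rescale so that $\sigma=1$, and rotate so that $\Sigma=\diag(I_k+\Theta,I_{p-k})$ with $\Theta=\diag(\theta_h)$. Then $Y=(W_1(I_k+\Theta)^{1/2},W_2)$, with independent standard Gaussian $W_1$ and $W_2$ whose laws do not depend on $\beta$. Conditioning on $W_1$ shows that $\|W_2^\top W_1\|=O_P(\sqrt{np})$.

\emph{Leading eigenvalues.} Conjugate $S-nI_p-\diag(n\Theta,0)$ by $\diag(n\Theta,n\theta_kI)^{-1/2}$. The upper, off-diagonal and lower blocks of the result have norms
\[
O_P\big\{(1+\theta_k^{-1})\sqrt{k/n}\big\},\qquad O_P\big[\{p(1+\theta_k)/(n\theta_k^2)\}^{1/2}\big],\qquad O_P\{\omega/(n\theta_k)\}.
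\]
All three vanish in probability. So, for some $\xi=o_P(1)$,
\begin{equation}\label{eq:sandwich}
\diag\{(1-\xi)n\Theta,-\xi n\theta_kI\}\preceq S-nI_p\preceq\diag\{(1+\xi)n\Theta,\xi n\theta_kI\}.
\end{equation}
Hence $|d_h-n-n\theta_h|\le\xi n\theta_h$ for $h\le k$, and $d_{k+1}-n\le\xi n\theta_k$.

\emph{Eigenvectors.} Let $x=(x_1,x_2)$ be a unit vector in the column space of $V_2$. Then $x^\top(S-nI_p)x\le\xi n\theta_k$. The lower bound in \eqref{eq:sandwich} gives $x_1^\top\Theta x_1\le2\xi\theta_k/(1-\xi)$. Therefore
\[
x^\top Bx\le\frac{x_1^\top\Theta x_1}{1+\theta_k}\le\frac{2\xi}{1-\xi}\,g .
\]

\emph{Residual eigenvalues.} Let $e_1\ge\dots\ge e_{p-k}$ be the eigenvalues of $W_2^\top W_2$. Interlacing gives $d_{k+j}\le e_j$ for all $j$, and $d_{k+j}\ge e_{j+k}$ for $j\le p-2k$. Since $\Sigma\succeq I_p$, the eigenvalue $d_p$ is at least the smallest eigenvalue of $\Sigma^{-1/2}S\Sigma^{-1/2}$. By \eqref{eq:wishart}, all the $e_j$ and all the $d_{k+j}$ lie within $O_P(\omega)$ of $n$. This proves the claims about $\|R\|$ and $d_h-\bar d$.

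Telescoping the interlacing inequalities gives $\sum_j|e_j-d_{k+j}|=O_P(k\omega)$. Thus, with $U=\|W_2^\top W_2-nI\|_F$,
\[
\sum_{j>k}(d_j-n)^2=U^2+O_P(k\omega^2),\qquad (p-k)(\bar d-n)=O_P(\sqrt{np}+k\omega).
\]
Since $k=o(m)$, we get $\|R\|_F^2=U^2+o_P(np^2)$. Directly, $\E U^2=n(p-k)(p-k+1)$. The gradient of $U$ with respect to $W_2$ has norm at most $2\|W_2\|$. The Gaussian Poincar\'e inequality therefore gives $\Var U=O(n+p)=o(np^2)$, and $U^2/(np^2)\to1$ in probability.
\end{proof}

\begin{proposition}\label{p:lip}
Let $\gamma$ be a centered Gaussian law on $\R^{(p-k)\times k}$ with precision at least $\delta I$. Let $\phi$ be $b$-Lipschitz in Frobenius norm, and let $\mu\propto e^\phi\gamma$. Then
\[
\KL(\mu\,\|\,\gamma)\le\frac{b^2}{2\delta},\qquad\E_\mu\|Z\|\le2\sqrt{\frac p\delta}+\frac b\delta .
\]
\end{proposition}

\begin{proof}
The Gaussian logarithmic Sobolev and transportation inequalities \citep{bgl} state that $\KL(\mu\,\|\,\gamma)\le\E_\mu\|\nabla\phi\|_F^2/(2\delta)$ and that the quadratic Wasserstein distance between $\mu$ and $\gamma$ is at most $\{2\KL(\mu\,\|\,\gamma)/\delta\}^{1/2}$. The latter is at most $b/\delta$. Adding independent centered Gaussian noise turns $\gamma$ into $N(0,\delta^{-1}I)$. Jensen's inequality and \eqref{eq:wishart} then give $\E_\gamma\|Z\|\le2\sqrt{p/\delta}$. The spectral norm is $1$-Lipschitz in Frobenius norm, which completes the proof.
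\end{proof}

The last result says that a common convex tilt cannot bring two Gaussian laws closer in the sense we need. Its proof adapts the $L^2$ method that \citet{cfm} used for the opposite inequality, for symmetric log-concave tilts.

\begin{proposition}\label{p:aff}
Let $A_0,A_1\succ0$ and $A_s=(1-s)A_0+sA_1$. Let $\phi$ be convex and Lipschitz, and let $\mu_s\propto\exp\{-z^\top A_sz/2+\phi(z)\}$. Then
\[
\aff(\mu_0,\mu_1)\le\exp\Big\{-\frac1{16}\min_{0\le s\le1}\big\|A_s^{-1/2}(A_1-A_0)A_s^{-1/2}\big\|_F^2\Big\}.
\]
\end{proposition}

\begin{proof}
By mollification, we may assume that $\phi$ is smooth with bounded derivatives of positive order. Let $\psi(s)$ be the logarithm of the normalizing constant of $\mu_s$. Then
\[
-\log\aff(\mu_0,\mu_1)=\tfrac12\psi(0)+\tfrac12\psi(1)-\psi(\tfrac12)\ge\tfrac18\min_s\psi''(s),
\]
and $\psi''(s)=\Var_{\mu_s}\{z^\top(A_1-A_0)z/2\}$. After the change of variables $z\mapsto A_s^{1/2}z$, it suffices to prove the following. If $\mu\propto e^{-U}$ with $U=\|z\|^2/2-\phi$, and $f(z)=z^\top Ez/2$ for a nonzero symmetric $E$, then
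\[
\Var_\mu f\ge\|E\|_F^2/2 .
\]

We have $\nabla^2U\preceq I$. The Cram\'er--Rao inequality gives $\operatorname{Cov}_\mu(z)\succeq(\E_\mu\nabla^2U)^{-1}\succeq I$. Hence
\[
a:=\E_\mu\|\nabla f\|^2=\E_\mu\|Ez\|^2\ge\|E\|_F^2 .
\]
Let $\mathcal Lf=\tr(\nabla^2f)-\nabla U^\top\nabla f$. Integration by parts gives $\operatorname{Cov}_\mu(f,-\mathcal Lf)=a$ and
\[
\E_\mu(\mathcal Lf)^2=\|E\|_F^2+\E_\mu[\nabla f^\top\nabla^2U\,\nabla f]\le\|E\|_F^2+a\le2a .
\]
By the Cauchy--Schwarz inequality, $\Var_\mu f\ge a^2/(2a)\ge\|E\|_F^2/2$.
\end{proof}

\end{document}
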